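\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Almost universal normed spaces]{The smallest dimension of an almost universal normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behaviour of the smallest dimension of a normed space that contains every $n$-dimensional normed space with distortion at most $1+\eps$. This is the approximate form of Mazur's Problem 41 from the Scottish Book. For fixed $n\geq 2$ and $\eps\to0$ the dimension is $(c_n+o(1))\,\eps^{-(n-1)/2}/\log(1/\eps)$, so that the spaces $\ell_\infty^N$ are not optimal. The constant $c_n$ is identified in terms of the metric entropy of the Banach--Mazur compactum.
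\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be real normed spaces. We say that $X$ contains $Y$ with \emph{distortion} at most $D$ if some linear operator $T:Y\to X$ satisfies $D^{-1}\|y\|\leq\|Ty\|\leq\|y\|$ for all $y\in Y$. When the two spaces have the same finite dimension, the least such $D$ is their \emph{Banach--Mazur distance} $d_{BM}(X,Y)$. We call $X$ \emph{$(n,\eps)$-universal} if it contains every $n$-dimensional normed space with distortion at most $1+\eps$, and we write $u_n(\eps)$ for the smallest dimension of such a space.

In geometric terms, we look for a single origin-symmetric convex body $K$ with the following property: for every origin-symmetric convex body $L\subseteq\R^n$, some central section of $K$ has a linear image lying between $L$ and $(1+\eps)L$. The number $u_n(\eps)$ is the least dimension in which such a body exists.

The question goes back to 1935. In Problem 41 of the Scottish Book \cite{scottish}, Mazur asked whether there is a three-dimensional space containing all two-dimensional spaces isometrically and, more generally, for the smallest dimension of a space containing all $n$-dimensional spaces. Gr\"unbaum \cite{grunbaum} answered the first question negatively, and Bessaga \cite{bessaga} proved that no finite dimension suffices, already for $n=2$. Universality for classes of polytopes was then studied by Klee \cite{klee} and Lindenstrauss \cite{lindenstrauss}. The restriction to central sections matters here: Grza\'slewicz \cite{grzaslewicz} constructed a compact convex set in $\R^{n+2}$ from which a copy of every closed convex subset of the $n$-dimensional unit ball can be cut by a flat.

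By Bessaga's theorem and compactness, $u_n(\eps)$ tends to infinity as $\eps\to0$. What remains of Mazur's question is the rate of this growth. The standard almost universal spaces are the spaces $\ell_\infty^N$. By the theorems of Dudley \cite{dudley} and of Bronshtein and Ivanov \cite{bronshteinivanov} on approximation by polytopes, $\ell_\infty^N$ is $(n,\eps)$-universal for some $N$ of order $\eps^{-(n-1)/2}$. For these spaces the order cannot be improved, since it is needed to accommodate the Euclidean space alone.

A lower bound comes from metric entropy. Let $H_n(\eps)$ be the logarithm of the least number of closed balls of radius $1+\eps$ covering the $n$-dimensional Banach--Mazur compactum. Bronshtein \cite{bronshtein,bronshtein2} proved that $H_n(\eps)$ is also of order $\eps^{-(n-1)/2}$. Up to an error $\eps$, an $N$-dimensional space has at most $(C/\eps)^{nN}$ subspaces of dimension $n$. The classical results therefore give
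\begin{equation}\label{classical}
c\,\frac{\eps^{-(n-1)/2}}{\log(1/\eps)}\leq u_n(\eps)\leq C\eps^{-(n-1)/2},
\end{equation}
with constants depending on $n$. We know of no work that goes beyond these two estimates, even for $n=2$. We close the gap between them and obtain an asymptotic formula.

\begin{theorem}\label{mainthm}
For every $n\geq2$ there is a constant $c_n\in(0,\infty)$ such that, as $\eps\to0^+$,
\[
u_n(\eps)=\Big(\frac2n+o(1)\Big)\frac{H_n(\eps)}{\log(1/\eps)}
=\big(c_n+o(1)\big)\frac{\eps^{-(n-1)/2}}{\log(1/\eps)}.
\]
\end{theorem}

Thus it is the counting bound in \eqref{classical} that has the right order, and a suitable space contains all $n$-dimensional spaces in far fewer dimensions than $\ell_\infty^N$ needs for $\ell_2^n$. The factor $2/n$ has a simple meaning. An embedding into an $N$-dimensional space is given by $nN$ real numbers, and in an optimal space each of them carries $\frac12\log(1/\eps)$ units of information about the embedded norm. This is half of what the count leading to \eqref{classical} would allow, so both bounds require new arguments. The situation resembles the theorem of Shannon \cite{shannon} and Lupanov \cite{lupanov} on Boolean circuits, where a counting bound with a logarithm in the denominator is attained by coding small blocks of the data separately.

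We prove Theorem \ref{mainthm} in Section \ref{sectproof}. For the construction, we cut $\R^n$ by hyperplanes into narrow cones. Once a norm is fixed on the hyperplanes, it can be modified in the different cones independently. Hence an almost optimal net of the Banach--Mazur compactum is obtained by choosing, for each cone, one item from a finite list. We write the name of this item into the coordinates of the image of a vector from the cone, with each coordinate serving $n$ cones at once. The universal norm is a maximum of linear functionals, and those belonging to the wrong names are suppressed by a quadratic penalty. A quadratic penalty can separate names at distance about $\sqrt\eps$, which accounts for the factor $\frac12$. The lower bound shows that this loss is forced by convexity.

In what follows $n\geq 2$ is fixed and $d=n-1$. We write $|x|$ for the Euclidean norm, $B$ and $S$ for the Euclidean unit ball and sphere in $\R^n$, and $\sigma$ for the surface measure on $S$. The closed $\rho$-neighbourhood in $S$ of a set $\Omega\subseteq S$ is denoted by $\Omega^\rho$. Linear functionals are identified with vectors. For a norm $f$ on $\R^n$ we put $K_f=\{x:f(x)\leq1\}$, so that the polar body $K_f^\circ$ consists of the functionals $\psi\leq f$.

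\section{Proof of the main result}\label{sectproof}

Let $\cN_R$ be the set of norms $f$ on $\R^n$ with $R^{-1}|x|\leq f(x)\leq R|x|$, and let $\cJ$ be the set of norms with $|x|\leq f(x)\leq\sqrt n|x|$. By John's theorem, every $n$-dimensional normed space is represented in $\cJ$. The letters $c,C$ stand for positive constants depending only on $n$ and $R$, and their values may change between occurrences. Standard facts from convex geometry can be found in \cite{schneider}.

A family of norms will be called \emph{$\eps$-close} on a set $\Omega$ if $(1-\eps)f\leq f'$ on $\Omega$ for any two of its members $f,f'$. By $E(\cF,\eps;\Omega)$ we denote the logarithm of the least number of such families into which $\cF$ can be partitioned. We omit $\Omega$ when it is the whole sphere.

We first need to know that small parts of a convex body are cheap to approximate. Let $F\in\cN_R$ and $0<t\leq\frac14$. For $x\in\bd K_F$ and $\psi\in K_F^\circ$ put $D_x(\psi)=1-(1-t)\psi(x)\geq t$, and define
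\begin{gather*}
\|w\|_x=\max_{\psi\in K_F^\circ}\frac{|\psi(w)|}{D_x(\psi)},\qquad
M(x)=\{(1-t)x+w:\|w\|_x\leq\tfrac12\},\\
\Gamma(x)=\{\psi\in K_F^\circ:D_x(\psi)\leq2t\}.
\end{gather*}
Thus $M(x)$ is a Macbeath region of $K_F$ and $\Gamma(x)$ is a cap of $K_F^\circ$. We have $1-2t\leq F\leq1$ on $M(x)$, and $\psi(x)\geq1-2t$ for $\psi\in\Gamma(x)$. In particular, these sets lie in boundary layers of volume at most $Ct$, so each of the two hypotheses below always holds with a constant in place of $a$ or $b$. The lemma is a localized version of a bound of Arya, Arya, da Fonseca and Mount \cite{aafm}. Its proof follows their method, and an inequality of the type \eqref{mahler} appears also in \cite{nnr}.

\begin{lemma}\label{lemclasses}
Let $\Sigma\subseteq\bd K_F$. Suppose that every disjoint family of sets $M(x)$ with $x\in\Sigma$ has total volume at most $at$, and that all the caps $\Gamma(x)$ with $x\in\Sigma$ lie in a set of volume at most $bt$. Then $\Sigma$ can be split into at most $C\sqrt{ab}\,t^{-d/2}$ classes so that $D_{x'}\leq CD_x$ whenever $x,x'$ are in the same class. In particular, a norming functional of one point of a class is at least $1-Ct$ on the whole class.
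\end{lemma}

\begin{proof}
Fix $x$ and a functional $\psi_0\in K_F^\circ$ with $\psi_0(x)=1$. For every $\psi\in K_F^\circ$ we have
\begin{equation}\label{sharp}
(1-s)\psi_0+s\psi\in\Gamma(x),\qquad\text{where } s=t/D_x(\psi).
\end{equation}
Hence $\psi/D_x(\psi)\in t^{-1}(P-P)$ for $P=\conv(\Gamma(x)\cup\{0\})$, and the unit ball of $\|\cdot\|_x$ contains $t(P-P)^\circ$. Comparing the pyramids over the base of $\Gamma(x)$ with apexes $0$ and $\psi_0$, we see that $\vol P\leq t^{-1}\vol\Gamma(x)$. Since $\vol(P-P)\leq C\vol P$ and the volume product of a symmetric body is at least $c$, we get
\begin{equation}\label{mahler}
\vol M(x)\cdot\vol\Gamma(x)\geq ct^{n+1}.
\end{equation}

We may assume that $\Sigma\neq\emptyset$, so $a,b>0$. Put $V=\sqrt{a/b}\,t^{(n+1)/2}$. Among the points of $\Sigma$ with $\vol M(x)\geq V$, choose a maximal set for which the regions $M(x)$ are disjoint. It has at most $at/V$ elements. If $u\in M(x)\cap M(x')$, then $\frac12D_{x'}(\psi)\leq1-\psi(u)\leq\frac32D_x(\psi)$ for all $\psi\in K_F^\circ$. So these points of $\Sigma$ fall into at most $at/V$ classes.

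For each remaining point let $z$ be the centroid of $\Gamma(x)$, and put $\Gamma'(x)=\frac12(z+\Gamma(x))\subseteq\Gamma(x)$. By \eqref{mahler}, a maximal disjoint family of these sets has at most $CbVt^{-n}$ members. A non-negative affine function $\ell$ on $\Gamma(x)$ is at least $\ell(z)/2$ on $\Gamma'(x)$ and at most $(n+1)\ell(z)$ on $\Gamma(x)$. Therefore, if $\Gamma'(x)$ meets $\Gamma'(x')$, then $D_{x'}\leq4(n+1)t$ on $\Gamma(x)$. By \eqref{sharp} this gives $D_{x'}\leq4(n+1)D_x$ on all of $K_F^\circ$. The total number of classes is at most $at/V+CbVt^{-n}\leq C\sqrt{ab}\,t^{-d/2}$.
\end{proof}

\begin{lemma}\label{lemfew}
Let $f\in\cN_R$ and $0<t\leq\frac14$. In each of the following cases, a set $\Psi\subseteq K_f^\circ$ with the stated property can be chosen with at most $C\sqrt\alpha\,t^{-d/2}$ elements.
\begin{enumerate}
\item[(i)] If $G\subseteq K_f^\circ$ is closed and the part of $K_f^\circ\setminus(1-2t)K_f^\circ$ outside $G$ has volume at most $\alpha t$, then $\sup_{\psi\in G\cup\Psi}\psi\geq(1-Ct)f$.
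\item[(ii)] If $\Omega\subseteq S$ and $\sigma(\Omega^{C_0\sqrt t})\leq\alpha$, where $C_0$ is a suitable constant, then $\max_{\psi\in\Psi}\psi\geq(1-Ct)f$ on $\Omega$.
\item[(iii)] If $f_0\in\cN_R$ and $\int|f-f_0|\,d\sigma\leq\alpha t$, then the maximum of $f_0$ and the functionals from $\Psi$ is at least $(1-Ct)f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lemclasses} to $F=f$ and $\Sigma=\{x:\Gamma(x)\cap G=\emptyset\}$ with $b=\alpha$, and take one norming functional for each class.

In the other two cases we use $F=f+f_0$, where $f_0=|\cdot|$ in (ii). A functional from $K_F^\circ$ is a sum $\psi+\psi'$ with $\psi\leq f$ and $\psi'\leq f_0$. If it is at least $1-Ct$ at $x\in\bd K_F$, then $\psi(x)\geq f(x)-Ct$. It is therefore enough to check that Lemma \ref{lemclasses} applies to the relevant set $\Sigma$ with $a=C\alpha$. Write $y=(1-t)x$.

In (ii), let $\Sigma$ consist of the points of $\bd K_F$ with directions in $\Omega$. If $y\pm w\in M(x)$ and $w^\perp$ is the component of $w$ orthogonal to $y$, then the convexity of $f$ gives
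\begin{align*}
2\sqrt{|y|^2+|w^\perp|^2}-2|y|&\leq|y+w|+|y-w|-2|y|\\
&\leq F(y+w)+F(y-w)-2F(y)\leq2t.
\end{align*}
Thus $|w^\perp|\leq C\sqrt t$. As $M(x)$ is connected and at distance at least $c$ from the origin, the directions of its points are within $C_0\sqrt t$ of $x/|x|$. So all the regions lie in a set of volume at most $C\alpha t$.

In (iii), let $\Sigma=\{x\in\bd K_F:f(x)-f_0(x)\geq3t\}$. The mean of $f$ over $M(x)$ is at least $f(y)$, and $f_0\leq1-f$ on $M(x)$. Hence for $x\in\Sigma$ the mean of $f-f_0$ is at least $2f(y)-1=f(y)-f_0(y)-t\geq t$. The integral of $|f-f_0|$ over the layer $\{1-2t\leq F\leq1\}$ is at most $C\alpha t^2$, so disjoint regions have total volume at most $C\alpha t$.
\end{proof}

Part (i) with $G=\emptyset$ is the classical approximation by $Ct^{-d/2}$ functionals. In the same way, the next lemma localizes Bronshtein's upper estimate \cite{bronshtein}.

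\begin{lemma}\label{lemlocal}
For every closed set $\Omega\subseteq S$ we have
\[\limsup_{\eps\to0}\eps^{d/2}E(\cN_R,\eps;\Omega)\leq C\sqrt{\sigma(\Omega)}.\]
\end{lemma}

\begin{proof}
Put $\Omega(t)=\Omega^{3C_0\sqrt t}$. Consider a subfamily of $\cN_R$ whose members differ by at most $2t$ on $\Omega(2t)$. Fix one member $f$ and let $F=f+|\cdot|$. As in the proof of Lemma \ref{lemfew}(ii), the points $x\in\bd K_F$ with directions in $\Omega(t)$ form at most $m=C\sigma(\Omega(2t))^{1/2}t^{-d/2}$ classes, and their regions $M(x)$ lie in the cone over $\Omega(2t)$.

For any member $f'$, the norm $F'=f'+|\cdot|$ satisfies $|F'-1|\leq Ct$ on $M(x)$. By convexity, $|F'(y+w)-F'(y)|\leq Ct\|w\|_x$ for $y=(1-t)x$ and $\|w\|_x\leq\frac12$. Within a class, the norms $\|\cdot\|_x$ are equivalent up to a constant. The class has diameter at most $C$ in these norms, because $(1-t)\psi(x-x')=D_{x'}(\psi)-D_x(\psi)$. So for a small constant $c$ it has a $c$-net of bounded size. We round the values of $F'$ on these nets to multiples of $ct$. There are at most $e^{Cm}$ outcomes, and two members with the same outcome differ by at most $t$ on $\Omega(t)$.

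By compactness, $\cN_R$ is a union of boundedly many families whose members differ by at most $\frac12$ on $S$. We apply the above step for $t=\frac14,\frac18,\ldots$ until $t\leq\eps/R$. The lemma follows by summation, as the factors $t^{-d/2}$ grow geometrically and $\sigma(\Omega(t))\to\sigma(\Omega)$.
\end{proof}

We shall twice use the fact that covering numbers are almost multiplicative. It follows from the usual greedy argument (see \cite{lovasz}).

\begin{lemma}\label{lemproduct}
Let $\cF_1,\ldots,\cF_m$ be non-empty finite sets, each with a symmetric and reflexive relation. Call a subset small if any two of its elements are related, and let $\nu_i$ be the least number of small sets covering $\cF_i$. Then at least $\prod_i\nu_i/(1+\log|\cF_i|)$ products of small sets are needed to cover $\prod_i\cF_i$.
\end{lemma}

\begin{proof}
Choose a non-empty $\mathcal G_i\subseteq\cF_i$ in which the proportion $p_i$ of the largest small subset is minimal. Removing largest small subsets from $\cF_i$ one after another, we get $\nu_i\leq(1+\log|\cF_i|)/p_i$. On the other hand, a product of small sets covers a proportion at most $\prod_ip_i$ of $\prod_i\mathcal G_i$.
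\end{proof}

Our estimates of $u_n(\eps)$ will involve the entropy at radii slightly different from $\eps$. The last lemma shows that this does not matter. It is proved by reduction to a paraboloid, as is customary in the asymptotic theory of approximation by polytopes (see \cite{gruber}).

\begin{lemma}\label{lemlimit}
There is $h\in(0,\infty)$, depending only on $n$, such that for every $R\geq\sqrt n$ each of the quantities $H_n(\eps)$, $E(\cJ,\eps)$ and $E(\cN_R,\eps)$ equals $(h+o(1))\eps^{-d/2}$.
\end{lemma}

\begin{proof}
We first note that
\[H_n\Big(\frac{\eps}{1-\eps}\Big)\leq E(\cJ,\eps)\leq E(\cN_R,\eps)\leq H_n(\eps)+C\log(1/\eps).\]
For the first inequality, use the supremum of each $\eps$-close family as a centre. For the last one, take an optimal covering with centres in $\cJ$. Every $f\in\cN_R$ satisfies $g\circ T\leq f\leq(1+\eps)g\circ T$ for a centre $g$ and a matrix $T$ of norm at most $R$. Round the entries of $T$ to multiples of $c\eps^2$. The norms with a given centre and a given rounded matrix form an $\eps$-close family. It is thus enough to deal with $E(\cN_R,\eps)$.

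Let $Q=[-\frac12,\frac12]^d$ and $q(z)=|z|^2/2$. For $0<\rho\leq1$ let $\mathcal C_\rho$ be the set of convex functions $\varphi$ on $2Q$ with $|\varphi-q|\leq\rho$. Let $e(\rho,s)$ be the logarithm of the least number of sets of diameter at most $s$, in the uniform norm on $Q$, that cover $\mathcal C_\rho$. Bronshtein's theorem for uniformly bounded and uniformly Lipschitz convex functions \cite{bronshtein} gives $e(\rho,s)\leq Cs^{-d/2}$. Also $e(\rho,s)\geq cs^{-d/2}$ for small $s$, since in each cube of a grid with mesh $C\sqrt s$ we may independently add to $q$ a smooth bump of height $2s$. Hence
\[\beta=\inf_\rho\,\limsup_{s\to0}s^{d/2}e(\rho,s)\]
is positive and finite. We show that the lemma holds with $h=\beta\sigma(S)/2$. Fix a small $\theta>0$.

For the upper estimate, choose $\rho$ for which the upper limit above is less than $\beta+\theta$. If a subfamily of $\cN_R$ becomes $\eps$-close after $\theta|\cdot|$ is added to its members, then it is $(1+R\theta)\eps$-close. By compactness, it suffices to show that each norm $f_*=f+\theta|\cdot|$ with $f\in\cN_R$ has a neighbourhood $\mathcal U$ in $\cN_{R+1}$ with $\limsup\eps^{d/2}E(\mathcal U,\eps)\leq h+C\theta$.

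Let $K=K_{f_*}$. By Alexandrov's theorem, for almost every $x\in\bd K$ there is a linear isomorphism $L_x$ of $\R^d$ onto the tangent space at $x$ such that $f_*(x+L_xz)=1+q(z)+o(|z|^2)$. The reciprocal of the Jacobian of $L_x$ is $J(x)=\kappa^{1/2}\langle x,\nu\rangle^{-d/2}$, where $\kappa$ is the Gauss curvature and $\nu$ is the outer unit normal. The Cauchy--Schwarz and Blaschke--Santal\'o inequalities give
\[
\Big(\int_{\bd K}J\Big)^2\leq\int_{\bd K}\langle x,\nu\rangle\int_{\bd K}\frac{\kappa}{\langle x,\nu\rangle^{n}}\leq n^2\vol K\vol K^\circ\leq\sigma(S)^2.
\]
By a \emph{cell} we mean the double cone over $x+rL_xQ$. At a Lebesgue point $x$ of $J$, the integral of $J$ over the part of $\bd K$ in the cell is $(2+o(1))r^d$ as $r\to0$. By Vitali's covering theorem, we can choose finitely many disjoint cells with data $x_i,r_i$ such that $2\sum r_i^d\leq(1+\theta)\sigma(S)$ and the closure $\Omega$ of the uncovered part of $S$ has measure at most $\theta^2$. We take the cells, and then $\mathcal U$, so small that for all $g\in\mathcal U$ and all $i$ the function $z\mapsto r_i^{-2}(g(x_i+r_iL_{x_i}z)-1)$ belongs to $\mathcal C_\rho$, and $g\geq1-\theta$ on $x_i+r_iL_{x_i}Q$. Then
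\[E(\mathcal U,\eps)\leq\sum_ie\big(\rho,(1-\theta)\eps r_i^{-2}\big)+E(\cN_{R+1},\eps;\Omega),\]
and the required estimate follows from Lemma \ref{lemlocal}.

For the lower estimate, let $Q'=(1+\theta)Q$. Take a smooth function $\chi$ with $|\chi|\leq 1$ that equals $1$ on $Q$ and $-1$ near $\bd Q'$, and take $\tau\in(0,1)$ such that $q+\tau\chi$ is convex on $Q'$. Put $\rho=\theta\tau/4$. For $\varphi\in\mathcal C_\rho$, the convex function $\widetilde\varphi=(1-\theta)\varphi+\theta(q+\tau\chi)$ is at least $q+3\rho$ on $Q$ and at most $q-3\rho$ near $\bd Q'$. By the definition of $\beta$, we can choose $s>0$ and a $(\theta s/2)$-net $\cF$ of $\mathcal C_\rho$ with $\log|\cF|\leq C(\theta s)^{-d/2}$ so that
\[e(\rho,s)-\log(1+\log|\cF|)\geq(\beta-\theta)s^{-d/2}.\]
At least $\exp e(\rho,s)$ sets of diameter at most $(1-\theta)s$ are needed to cover $\cF$.

Define $r$ by $\eps=(1-2\theta)sr^2$. For small $\eps$ there are at least $(1-C\theta)\sigma(S)r^{-d}/2$ disjoint double cones over sets $x+rLQ'$, where $x\in S$ and $L$ is an isometry of $\R^d$ onto $x^\perp$. For each of them choose any $\varphi\in\cF$, and replace the Euclidean norm on it by its maximum with the even homogeneous extension of $x+rLz\mapsto1+r^2\widetilde\varphi(z)$. Since $|x+rLz|=1+r^2q(z)+O(r^4)$, nothing changes near the boundary of the cone, while for $z\in Q$ the maximum equals $1+r^2\widetilde\varphi(z)$. The resulting function is locally convex away from the origin, and so it is a norm from $\cN_R$. If two such norms are $\eps$-close, then in every cone the chosen functions differ on $Q$ by at most
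\[\frac{\eps(1+Cr^2)}{(1-\theta)r^2}\leq(1-\theta)s.\]
Lemma \ref{lemproduct} now gives $E(\cN_R,\eps)\geq(h-C\theta)\eps^{-d/2}$ for all small $\eps$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{lemlimit}, it is enough to prove the second formula with $c_n=2h/n$. Fix small numbers $\theta,\gamma\in(0,\frac1{10n})$. We assume that $\eps$ is sufficiently small in terms of $n,\theta,\gamma$, and the constants implied by $O(\cdot)$ may depend on these three numbers. Unless stated otherwise, Lemma \ref{lemfew} is used with $t=c\theta\eps$, where $c$ is so small that all the errors $Ct$ below are at most $\theta\eps$.

\emph{We begin with the lower bound.} Let $X$ be an $(n,\eps)$-universal space of dimension $N$. For $T:\R^n\to X$ put $f_T(x)=\|Tx\|$. For every $f\in\cJ$ choose $T$ with $(1-\eps)f\leq f_T\leq f$, and let $\cF$ be the family of the norms $f_T$ so obtained. Then
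\begin{equation}\label{lower1}
E(\cJ,(1+\theta)\eps)\leq E(\cF,\theta\eps).
\end{equation}

Put $\eta=\eps^{1+\gamma}$ and equip the $nN$-dimensional space of operators $T:\R^n\to X$ with the norm $\int f_T\,d\sigma$. This makes it a subspace of $L_1(\sigma;X)$. By the Hahn--Banach theorem, every functional on it of norm at most $1$ has the form $T\mapsto\int\langle\phi(x),Tx\rangle\,d\sigma(x)$, where $\phi$ is a measurable function with values in the unit ball of $X^*$. We use the theorem of Nasz\'odi, Nazarov and Ryabogin \cite{nnr}: if $K\subseteq\R^k$ is a convex body with centroid at the origin and $0<\eta<\frac12$, then there is a polytope $P$ with at most $A^k\eta^{-(k-1)/2}$ vertices such that $(1-\eta)K\subseteq P\subseteq K$, where $A$ is an absolute constant. Applied to the dual unit ball, it gives at most $(C/\eta)^{nN/2}$ functions $\phi$ such that for every $f_T\in\cF$ one of them satisfies
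\begin{equation}\label{linearize}
\int\big|f_T(x)-\langle\phi(x),Tx\rangle\big|\,d\sigma(x)\leq\eta\int f_T\,d\sigma\leq C\eta.
\end{equation}
Here we used that the expression under the absolute value is non-negative.

We split $\cF$ in three steps. First we split it according to $\phi$. Next, by Lemma \ref{lemlocal}, we split each part into $\exp(o(\eps^{-d/2}))$ families which are $\eps^{1-\gamma}$-close. For one such family, the functions $\langle\phi(x),Tx\rangle$ form a set of diameter at most $C\eps^{1-\gamma}$ in a subspace of $L_1(\sigma)$ of dimension at most $nN$. By the volumetric estimate, this set can be split into at most $(C\eps^{-2\gamma})^{nN}$ sets of diameter at most $\eta$. By \eqref{linearize}, we have partitioned $\cF$ into parts of $L_1(\sigma)$-diameter at most $C\eta$, and the logarithm of their number is at most
\begin{equation}\label{lower2}
\frac{nN}2\big((1+5\gamma)\log(1/\eps)+C\big)+o(\eps^{-d/2}).
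\end{equation}

Fix a member $f_0$ of one of these parts. Let $f$ be any other member and put $G=K_f\cap K_{f_0}$. By Lemma \ref{lemfew}(iii), there is a set $\Psi$ of $O(\eps^{(\gamma-d)/2})$ functionals such that
\[G'=\{x\in K_{f_0}:|\psi(x)|\leq1\text{ for all }\psi\in\Psi\}\]
satisfies $G\subseteq G'\subseteq(1+Ct)G$. Integration in polar coordinates gives $\vol(K_f\setminus G)\leq C\eta$. So Lemma \ref{lemfew}(i), applied to the dual norm of $f$, gives a set $Y\subseteq K_f$ of $O(\eps^{(\gamma-d)/2})$ points with $(1-Ct)K_f\subseteq\conv(G\cup Y)$. Consequently
\[(1-Ct)K_f\subseteq\conv(G'\cup Y)\subseteq(1+Ct)K_f,\]
and this remains true, with a larger constant, after the elements of $\Psi$ and $Y$ are rounded to the grid $t\mathbb Z^n$. The norms $f$ with the same rounded sets form a $\theta\eps$-close family. The logarithm of the number of possible rounded sets is $O(\eps^{(\gamma-d)/2}\log(1/\eps))=o(\eps^{-d/2})$.

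It follows that $E(\cF,\theta\eps)$ is also bounded by an expression of the form \eqref{lower2}. Combining this with \eqref{lower1} and Lemma \ref{lemlimit}, and then letting $\theta,\gamma\to0$, we obtain
\[\liminf_{\eps\to0}u_n(\eps)\,\eps^{d/2}\log(1/\eps)\geq\frac{2h}n.\]

\emph{We turn to the upper bound.} From now on we use the parameters
\begin{gather*}
r=\eps^{1/2-\gamma},\qquad\eta=r^2,\qquad\delta=\eps^{1/2-(2n+2)\gamma},\\
\mu=\eps^\gamma,\qquad\Lambda=\eps^{-2n\gamma},\qquad\lambda=\frac{\mu}{5\Lambda^2}.
\end{gather*}
Note that $\lambda\delta^2=\eps^{1-3\gamma}/5$, so that $\eta=o(\lambda\delta^2)$.

Our first goal is an almost optimal net with a product structure. Let $m=\lceil1/r\rceil$ and let $W$ be the union of the hyperplanes $\{x_i=\frac kmx_l\}$, where $i\neq l$ and $k$ is an integer with $|k|\leq m$. The components of $\R^n\setminus W$ will be called \emph{chambers}. They are open convex cones, there are $O(r^{-d})$ of them, and each meets $S$ in a set of diameter at most $Cr$. We list them as $\pm\Omega_1,\ldots,\pm\Omega_{N_3}$ and fix unit vectors $v_j\in\Omega_j$.

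Let $\cJ_0$ contain one norm from each part of an optimal partition of $\cJ$ into $\theta\eps$-close families, so that $\log|\cJ_0|=O(\eps^{-d/2})$. To each $f\in\cJ_0$ we assign a polyhedral norm $p$, called its \emph{frame}, such that
\begin{equation}\label{frame}
(1-\eta)f\leq p\leq f\ \text{ on }\R^n,\qquad p\geq(1-\theta\eps)f\ \text{ on }W.
\end{equation}
To obtain it, apply Lemma \ref{lemfew}(i) with $G=\emptyset$ once in $\R^n$ with $t=c\eta$, and once in each hyperplane of $W$ (the latter is trivial for $n=2$). Extend the functionals to $\R^n$ by the Hahn--Banach theorem, multiply them by $1-C\eps^2$, round them to $\eps^2\mathbb Z^n$, and let $p$ be the maximum of their absolute values. The number of functionals is
\[O\big(\eta^{-d/2}+r^{-1}\eps^{-(d-1)/2}\big)=O(\eps^{\gamma-d/2}).\]
Hence the set $\mathcal P$ of all frames satisfies $\log|\mathcal P|=O(\eps^{\gamma-d/2}\log(1/\eps))$.

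The role of the frames is explained by the following observation. Let $g\geq p$ be a norm equal to $p$ on $W$. If $\psi\leq g$, then the open convex cone $\{\psi>p\}$ does not meet $W$. Thus
\begin{equation}\label{onechamber}
\text{for every }\psi\leq g,\text{ the set }\{\psi>p\}\text{ lies in a single chamber.}
\end{equation}
Consequently the function $g^{(j)}$, equal to $g$ on $\pm\Omega_j$ and to $p$ elsewhere, is a norm. Indeed, it is the supremum of $p$ and of all $|\psi|$ such that $\psi\leq g$ and $\{\psi>p\}\subseteq\Omega_j$.

Fix $p\in\mathcal P$. If $f\in\cJ_0$ has frame $p$, then by \eqref{frame} the observation applies to $\widetilde f=\max(p,(1-\theta\eps)f)$. Let $\cF_j$ be the set of all the norms $\widetilde f^{(j)}$ arising in this way. If we choose a member of each $\cF_j$ arbitrarily, then their maximum is a norm from $\cN_{\sqrt n}$ which agrees with the $j$-th chosen norm on $\pm\Omega_j$. Lemmas \ref{lemproduct} and \ref{lemlimit} therefore give, uniformly in $p$,
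\begin{equation}\label{sum}
\sum_jE(\cF_j,\eps)\leq E(\cN_{\sqrt n},\eps)+O\big(r^{-d}\log(1/\eps)\big)=(h+o(1))\eps^{-d/2}.
\end{equation}
Partition $\cF_j$ optimally into $\eps$-close families. For each part $\mathcal A$, call the norm $\max(p,(1-\eps)\max_{f'\in\mathcal A}f')$ a \emph{template} for $(p,j)$. It lies between $(1-\eps)f'$ and $f'$ for every $f'\in\mathcal A$. So for each $f\in\cJ_0$ with frame $p$ there are templates $g_j$ such that $g=\max_jg_j$ satisfies
\begin{equation}\label{glued}
(1-\eps)(1-\theta\eps)f\leq g\leq f,\qquad p\leq g\leq\frac p{1-\eta}.
\end{equation}
Moreover, $g=p$ on $W$ and $g^{(j)}=g_j$. We shall construct a space containing all these norms $g$ with distortion at most $(1-\theta\eps)^{-1}$.

Next we name the templates and allocate coordinates, still for a fixed $p$. Put $k_j=\lceil E(\cF_j,\eps)/\log(1/\delta)\rceil$ and give the templates for $(p,j)$ distinct \emph{names} $w\in(\delta\mathbb Z\cap[0,1])^{k_j}$. Call $j$ \emph{heavy} if $k_j>\eps^{-n\gamma}$. For every index $j$ that is not heavy, take $k_j$ copies of the vector $v_j$. From this collection, repeatedly remove groups of $n$ vectors whose determinant is at least $\eps^\gamma$ in absolute value, for as long as this is possible. By \eqref{sum}, the number of groups is at most an integer $N_1$, independent of $p$, with
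\begin{equation}\label{N1}
N_1=\frac{(h+o(1))\,\eps^{-d/2}}{n\log(1/\delta)}.
\end{equation}
Call $j$ \emph{regular} for $p$ if it is not heavy and all copies of $v_j$ have been removed. These copies then belong to $k_j$ different groups, whose labels form a set $I_j\subseteq\{1,\ldots,N_1\}$.

Let $\Omega_*$ be the part of $S$ covered by the chambers $\pm\Omega_j$ with $j$ not regular. We claim that
\begin{equation}\label{irregular}
\sigma(\Omega_*^{\,r})=O(\eps^{\gamma/n}).
\end{equation}
There are $O(\eps^{n\gamma-d/2})$ heavy indices. Each contributes $O(r^d)$, which gives $O(\eps^\gamma)$ in total. The vectors that were not removed lie within $\eps^{\gamma/n}$ of a hyperplane through the origin. Otherwise we could choose $n$ of them, each at distance at least $\eps^{\gamma/n}$ from the span of the previous ones, and form one more group. Since $r\leq\eps^{\gamma/n}$, this proves \eqref{irregular}.

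We are ready to define the space. Choose unit vectors $e_p\in\R^{N_2}$, $p\in\mathcal P$, with $|\langle e_p,e_{p'}\rangle|\leq\frac1{4n}$ for $p\neq p'$. A random choice shows that this is possible with $N_2=O(\eps^{\gamma-d/2}\log(1/\eps))$. These vectors keep different frames apart; prescribed norms are placed on almost orthogonal subspaces also in \cite{szarek}. Let
\[X=\R^{N_0}\oplus\R^{N_1}\oplus(\R^{N_2}\otimes\R^n)\oplus\R^{N_3},\]
where $N_0=O(\eps^{\gamma/(2n)-d/2})$ will be determined below, and write the elements of $X$ as $(z,y,Z,s)$.

A quadruple $(p,j,w,\psi)$ is \emph{admissible} if $j$ is regular for $p$, the vector $w$ is the name of a template for $(p,j)$, the functional $\psi$ is dominated by this template, and
\begin{equation}\label{admissible}
\psi(x)+\frac\mu2|x-v_j|^2\leq(1+3\eta)p(x)\qquad\text{for all }x\in S.
\end{equation}
With such a quadruple we associate the linear functional
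\[
\Phi(z,y,Z,s)=\langle e_p\otimes\psi,Z\rangle-\lambda\Big(|w|^2\langle e_p\otimes v_j,Z\rangle-2\langle w,y|_{I_j}\rangle+s_j\Big),
\]
where $I_j$ is the set allocated to $j$ for the frame $p$. We define $\|(z,y,Z,s)\|$ as the supremum of $\|z\|_\infty$ and all the numbers $|\Phi(z,y,Z,s)|$. This is a seminorm, and we may divide by its kernel without affecting the estimates that follow.

Let $g=\max_jg_j$ be as in \eqref{glued}, with frame $p$, and let $w_j$ be the name of $g_j$. Each group consists of $n$ linearly independent vectors. Hence there is a linear map $U:\R^n\to\R^{N_1}$ with $(Uv_j)|_{I_j}=w_j$ for all regular $j$. Setting the values that are not prescribed to zero, we see from Cramer's rule that the rows of $U$ have length at most $C\eps^{-\gamma}$. So any $\eps^{-n\gamma}$ or fewer rows form a matrix of operator norm at most $\Lambda$. The names for regular indices, and their differences, also have length at most $\Lambda$. For regular $j$ put
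\[U_jx=(Ux)|_{I_j},\qquad s_j(x)=2\langle w_j,U_jx\rangle-|w_j|^2\langle v_j,x\rangle,\]
and put $s_j(x)=0$ for the other indices. The embedding is
\[Tx=\big(Ax,\ Ux,\ e_p\otimes x,\ (s_j(x))_j\big),\]
where the rows of the matrix $A$ are functionals from $K_g^\circ$, to be chosen later.

We first check that $\|Tx\|\leq g(x)$. By symmetry and homogeneity, it suffices to show that $\Phi(Tx)\leq g(x)$ for every $x\in S$ and every admissible quadruple $(p',j,w,\psi)$. If $p'\neq p$, then $|\psi|\leq\sqrt n$ gives
\[\Phi(Tx)\leq\frac{\sqrt n}{4n}+6\lambda\Lambda^2\leq\frac12\leq g(x).\]
Suppose that $p'=p$. Write $x=\langle v_j,x\rangle v_j+x^\perp$, $\Delta=|w-w_j|$ and $\xi=|x-v_j|$. Since $U_jv_j=w_j$, we have
\begin{equation}\label{penalty}
\Phi(Tx)=\psi(x)-\lambda\Delta^2\langle v_j,x\rangle+2\lambda\langle w-w_j,U_jx^\perp\rangle.
\end{equation}
If $w=w_j$, this equals $\psi(x)\leq g_j(x)\leq g(x)$. Otherwise $\delta\leq\Delta\leq\Lambda$. We have $\langle v_j,x\rangle=1-\xi^2/2$, $|x^\perp|\leq\xi$ and $2\Delta\Lambda\xi\leq\Delta^2/2+2\Lambda^2\xi^2$. Thus \eqref{admissible} and \eqref{penalty} yield
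\[
\Phi(Tx)\leq p(x)+3\sqrt n\,\eta-\frac{\lambda\Delta^2}2+\xi^2\Big(\frac{5\lambda\Lambda^2}2-\frac\mu2\Big).
\]
The last bracket vanishes and $\eta=o(\lambda\delta^2)$, so $\Phi(Tx)\leq p(x)\leq g(x)$.

It remains to choose $A$ so that $\|Tx\|\geq(1-\theta\eps)g(x)$. Call $\psi\in\bd K_g^\circ$ \emph{round} if it belongs to a Euclidean ball of radius $2\mu$ contained in $K_g^\circ$. We use the rolling theorem of Sch\"utt and Werner \cite{schuttwerner}: if a convex body $K\subseteq\R^n$ contains $B$ and $0\leq\rho\leq1$, then the boundary points that belong to a ball of radius $\rho$ contained in $K$ form a closed set, whose area is at least $(1-\rho)^{n-1}$ times the area of $\bd K$. Since $\frac12B\subseteq K_g^\circ\subseteq\sqrt nB$, the boundary points that are not round have area at most $C\mu$. So Lemma \ref{lemfew}(i) applies with $\alpha=C\mu$ to the union $G$ of the segments $[0,\psi]$ with $\psi$ round.

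As the rows of $A$ we take the functionals obtained in this way, the functionals defining $p$, and the functionals given by Lemma \ref{lemfew}(ii) for $g$ and $\Omega_*$. By \eqref{irregular}, and since $C_0\sqrt t\leq r$, their number is
\[O\big(\eps^{\gamma/2-d/2}+\eps^{\gamma-d/2}+\eps^{\gamma/(2n)-d/2}\big)\]
uniformly in $g$. This determines $N_0$, and any remaining rows are set to zero.

Let $x\in S$, and suppose that $\|Ax\|_\infty<(1-\theta\eps)g(x)$, as otherwise there is nothing to prove. Then $x\notin\Omega_*$, and there is a round functional $\psi$ with
\[\psi(x)\geq(1-\theta\eps)g(x)>p(x).\]
By \eqref{onechamber}, after changing the signs of $x$ and $\psi$ if necessary, we have $x\in\{\psi>p\}\subseteq\Omega_j$ for some $j$. This index is regular, and $\psi\leq g^{(j)}=g_j$. Let $u$ be the outer unit normal of $K_g^\circ$ at $\psi$. Then $\psi(u)=g(u)$, and the inclusion $\psi-2\mu u+2\mu B\subseteq K_g^\circ$ means that
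\[\psi(x')+\mu|x'-u|^2\leq g(x')\qquad\text{for all }x'\in S.\]
The concave function $\psi-p$ is non-negative at $u$ and positive at $x$, so it is positive on the open segment between them. Hence $u$ lies in the closure of $\Omega_j$, and $|u-v_j|^2\leq C\eta$. By \eqref{glued}, for all $x'\in S$ we get
\[\psi(x')+\frac\mu2|x'-v_j|^2\leq g(x')+C\mu\eta\leq(1+3\eta)p(x').\]
Thus $(p,j,w_j,\psi)$ is admissible, and \eqref{penalty} gives $\|Tx\|\geq\psi(x)\geq(1-\theta\eps)g(x)$.

By \eqref{glued} and the choice of $\cJ_0$, the space $X$ contains every $n$-dimensional normed space with distortion at most $(1-\eps)^{-1}(1-\theta\eps)^{-4}\leq1+(1+5\theta)\eps$. Since $N_0+N_2+N_3=O(\eps^{\gamma/(2n)-d/2})$, it follows from \eqref{N1} that
\[u_n\big((1+5\theta)\eps\big)\leq\frac{h+o(1)}{n\left(\frac12-(2n+2)\gamma\right)}\cdot\frac{\eps^{-d/2}}{\log(1/\eps)}.\]
Letting $\theta,\gamma\to0$, we obtain $\limsup_{\eps\to0}u_n(\eps)\,\eps^{d/2}\log(1/\eps)\leq2h/n$, which matches the lower bound.
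\end{proof}

\begin{remark}
Theorem \ref{mainthm} can also be read with the dimension as the given quantity. Let $\eps_n(N)$ be the least $\eps$ for which an $N$-dimensional $(n,\eps)$-universal space exists. Inverting the formula gives
\[\eps_n(N)=(1+o(1))\Big(\frac{(n-1)c_n}{2N\log N}\Big)^{2/(n-1)}\qquad\text{as }N\to\infty.\]
For example, the best $N$-dimensional space contains all normed planes with an error of order $(N\log N)^{-2}$, while for $\ell_\infty^N$ the error is of order $N^{-2}$. By duality, the same results hold for quotients in place of subspaces, that is, for projections of symmetric convex bodies in place of central sections.
\end{remark}

\section{Concluding remarks}

The proof shows that $c_n=\beta\sigma(S)/n$, where $\beta$ is the constant from the proof of Lemma \ref{lemlimit}, which measures the entropy of convex functions near a paraboloid. We do not know its numerical value in any dimension. For $n=2$ it concerns convex functions of one variable, and it may be possible to compute it.

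We have kept $n$ fixed, and our error terms become negligible only when $\eps$ is very small in terms of $n$. It would be interesting to know in what range of the two parameters the first formula of Theorem \ref{mainthm} stays valid. One can also put additional requirements on the embeddings or on the universal space. Does the constant $2/n$ change if the copies must be the ranges of projections of norm at most $1+\eps$? Can the logarithmic gain over $\ell_\infty^N$ be achieved by a space with a $1$-unconditional basis?

\end{document}
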